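# Hamming Proximity Cannot Be Obfuscated with a Random Oracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** A program accepts every input within Hamming distance $t$ of a secret $n$-bit string. When $t=0$, a random oracle lets one publish the program while revealing only its input-output behavior. I show that this fails for larger radii. For $\omega(\log^9 n)\le t\le n/2$, an obfuscator secure against query-bounded adversaries exists if and only if $n/2-t=O(\sqrt{n\log n})$, in which case the behavior already reveals the secret. The same holds with ideal trapdoor permutations. It follows that finite automata cannot be obfuscated in these models, and that no fuzzy extractor in these models works for all sources with superlogarithmic fuzzy min-entropy.

## 1 Introduction

A basic question in cryptography is what a hash function can hide. A server that stores the hash of a password can recognize the password without revealing it. Lynn, Prabhakaran and Sahai (2004) formalize this idea. With a random oracle, they obfuscate equality tests, access control systems built from such tests, and proximity tests in tree metrics. They propose finite automata as a further goal.

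Many secrets, however, are noisy. Two scans of an iris differ in many bits, so the server must test whether the input is close to the secret in Hamming distance. This test is a small finite automaton. Dodis and Smith (2005) obfuscate it when the secret has high entropy, and later constructions use structured hardness assumptions. Does a random oracle suffice for every secret, as it does for passwords? If not, do trapdoor permutations suffice?

I answer both questions in the negative. Theorem 2 considers radii $\omega(\log^9 n)\le t\le n/2$. In this range, a Hamming ball can be obfuscated only when it is so large that its center can be learned from membership queries. The adversary makes polynomially many oracle queries and is otherwise unrestricted, as is usual in black-box separations. The obfuscator and the evaluator may each make any polynomial number of adaptive queries, and they need not be perfectly correct. Corollaries 1 and 2 extend the impossibility to finite automata, halfspaces and fuzzy extractors.

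These results follow from an attack on noisy communication (Theorem 1). The adversary knows a few coordinates of the secret. They are too few to find an accepted input, so she cannot run the program on one. They do allow her to *estimate* what the program would do on a random accepted input. The main difficulty is that she must reuse the same coordinates for a long, adaptive sequence of estimates. I resolve it by making her choices differentially private and bounding how often she needs to consult those coordinates.

Section 1.1 discusses earlier work, and Section 1.2 illustrates the idea. Section 2 sets up the model. Section 3 gives the attack, Section 4 applies it, and Section 5 lists open questions. Omitted proofs are in the Appendix.

### 1.1 Related Literature

Several papers obfuscate Hamming proximity using additional structure. Bitansky, Canetti, Kalai and Paneth (2014) use graded encodings, and Galbraith and Zobernig (2019) use number-theoretic assumptions. For fuzzy extractors, Fuller, Reyzin and Smith (2016) rule out a single information-theoretic construction for all sources with high fuzzy min-entropy. Canetti et al. (2021) show that hashing helps for some low-entropy sources. Corollary 2 shows that it cannot help for all of them.

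On the negative side, Barak et al. (2012) construct unobfuscatable functions, and Goldwasser and Rothblum (2007) give an impossibility for circuits that themselves call the oracle. The nearest antecedent of Theorem 2 is Canetti, Kalai and Paneth (2015), who rule out general-purpose obfuscation with a random oracle. They remove the oracle while preserving correctness on most inputs. This gives no contradiction for a small ball, since a program that always rejects is already correct on most inputs.

The attack learns the evaluator's likely queries, as in Impagliazzo and Rudich (1989) and Barak and Mahmoody (2009). Here the evaluator's input is correlated with the secret, and the adversary cannot sample it. Garg, Gunn and Wang (2025) and Döttling, Müller and Rajasree (2025) prove oracle separations for another noise-tolerant object, pseudorandom codes. The former also use hypercontractivity.

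The estimator comes from the comparison of experiments. An experiment can reproduce another's state-dependent payoffs with signed weights whenever its column space is larger, even without Blackwell dominance (Azrieli et al., 2022; Xia, 2025). Lemma 1 uses such weights and bounds their variance. Ishai et al. (2022, 2023) study the same two kinds of channel from the other side, using obfuscation to obtain secrecy.

The treatment of adaptivity draws on differential privacy. I use the exponential mechanism (McSherry and Talwar, 2007), the relative entropy bound for composition (Dwork, Rothblum and Vadhan, 2010), and the principle that privacy permits data reuse (Dwork et al., 2015). Feldman and Steinke (2017) aggregate estimates from subsamples for the same purpose. The division of steps into free and costly ones follows Roth and Roughgarden (2010) and Hardt and Rothblum (2010).

### 1.2 An Example

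Let $x\in\{\pm1\}$ be a secret bit. Bob observes $y\in\{\pm1\}$ with $\mathbb E y=0.1x$. Eve observes $z=x$ with probability $0.05$, and $z=0$ otherwise. Her best guess of $x$ has correlation $0.05$ with it, so she cannot imitate Bob. On long strings, a ball whose boundary lies at correlation $0.075$ admits Bob and excludes Eve.

Yet Eve is the better estimator. Suppose she uses only a fifth of her observation, so that $z=x$ with probability $0.01$. Then $10z$ has mean $0.1x$ and second moment $1$, exactly as $y$ does. With this fifth she can estimate the mean of any function of Bob's string as accurately as he can.

She would like to estimate which oracle queries Bob makes, ask them, and repeat. After the first round, however, the function being estimated depends on her own sample, and the guarantee is lost. A fresh sample for each round is not available, since the program may have more rounds than the secret has bits.

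The way out is to let the correlation $\rho$ shrink. Eve's observation of an $\ell$-bit string then splits into about $1/\rho$ useful parts. Private voting among the parts supports about $1/\rho^2$ adaptive decisions. Her observation holds only about $\rho\ell$ bits, and I show that this bounds the number of decisions she needs. The attack therefore works when $\ell\ll\rho^{-3}$, while the ball excludes her when $\ell\gg\rho^{-2}$. Both conditions can hold at once.

## 2 Model

### 2.1 Preliminaries

The security parameter is $n$, and $\lambda:=\ln n$. Limits are taken as $n\to\infty$, possibly along an infinite subset of the integers, and inequalities are asserted for large $n$. Information is measured in nats. Distance between distributions is total variation.

**Oracles.** All results hold for both of the following oracles $\mathcal O$.

1. The *random oracle* is a uniform function $H:\{0,1\}^*\to\{0,1\}$.
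2. The *trapdoor oracle* consists of $H$ and, for each length $\kappa$, independent uniform permutations $G$ and $F(pk,\cdot)$ of $\{0,1\}^\kappa$, one for each $pk\in\{0,1\}^\kappa$. It also answers $\mathrm{Inv}(sk,b):=F(G(sk),\cdot)^{-1}(b)$.

At the cost of doubling the number of queries, I assume that every query $\mathrm{Inv}(sk,b)$ is preceded by $G(sk)$. A *table* $T$ is a finite list of queries with their answers that obeys this convention. Write $\mathcal O|T$ for the oracle distribution conditioned on $T$.

An algorithm is *bounded* if it makes $n^{O(1)}$ queries. Its running time is unrestricted, and it may depend arbitrarily on $n$. Honest algorithms use finitely many coins for each $n$. No bounded algorithm inverts $F$ without the trapdoor. Hence a bounded attack also excludes fully black-box constructions from trapdoor permutations.

**Samples.** Fix $x\in\{\pm1\}^\ell$. A *$\rho$-noisy copy* of $x$ is a string $y\in\{\pm1\}^\ell$ with independent coordinates and $\mathbb Ey_i=\rho x_i$. An *erasure sample of rate $\beta$* is a string $z$ with independent coordinates, where $z_i=x_i$ with probability $\beta$ and $z_i=0$ otherwise.

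I identify each $f:\{\pm1\}^\ell\to\mathbb R$ with its multilinear extension to $\mathbb R^\ell$. Thus $\mathbb Ef(y)=f(\rho x)$.

### 2.2 Obfuscation

Fix an integer radius $t=t(n)$. For $c,w\in\{\pm1\}^n$, let $B_c(w)=1$ if the Hamming distance between $c$ and $w$ is at most $t$, and let $B_c(w)=0$ otherwise.

**Definition 1 (Obfuscator).** An obfuscator for radius $t$ is a pair of bounded algorithms $(\mathrm{Obf},\mathrm{Eval})$ with two properties.

1. Uniformly in $c$ and $w$, $\Pr[\mathrm{Eval}^{\mathcal O}(\mathrm{Obf}^{\mathcal O}(c),w)=B_c(w)]=1-o(1)$.
2. For every bounded adversary $\mathcal A$ there is a bounded simulator $\mathrm{Sim}$ such that, for large $n$ and every $c$,
$$\left|\Pr[\mathcal A^{\mathcal O}(\mathrm{Obf}^{\mathcal O}(c))=1]-\Pr[\mathrm{Sim}^{B_c}=1]\right|\le 1/3.$$

Virtual black-box security asks for negligible errors and an efficient simulator. Dropping these requirements only strengthens the impossibility result.

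## 3 Eavesdropping

This section proves the general attack. Section 3.1 states it together with two tools. Section 3.2 describes the algorithm, and Section 3.3 analyzes it.

### 3.1 Recovering the Message

**Definition 2 (Scheme).** A scheme is a pair of bounded algorithms. The encoder $\mathrm{Enc}^{\mathcal O}$ outputs a string $x\in\{\pm1\}^\ell$, a public string $\pi$ and a message $m$. The decoder receives $\pi$ and a $\rho$-noisy copy $y$ of $x$. The error of the scheme is $\mathrm{err}:=\Pr[\mathrm{Dec}^{\mathcal O}(\pi,y)\ne m]$.

**Theorem 1 (Eavesdropping).** *Suppose $\ell\le n$ and $\rho\in(0,1/2]$ satisfy*
$$\rho^2\ell\ge\lambda,\qquad \rho^3\ell\lambda^3\to0. \tag{1}$$
*For every scheme there is a bounded algorithm that, given $\pi$ and an erasure sample of $x$ of rate $\rho/2$, outputs $m$ with probability at least $1-3\,\mathrm{err}-o(1)$.*

The first tool is the estimator from the example.

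**Lemma 1 (Estimation).** *Let $\rho\in(0,1/2]$, $\eta\in(0,1]$ and $\beta=4\rho^2/\eta\le1$. Fix $x$ and $f:\{\pm1\}^\ell\to[0,1]$, and put $a=f(\rho x)$. If $z$ is an erasure sample of rate $\beta$, then $g=f(\rho z/\beta)$ satisfies*
$$\mathbb Eg=a,\qquad \operatorname{Var}g\le\eta a,\qquad \mathbb Eg^2\le a^{2/(1+\eta)}.$$

The last bound gives a small *relative* error when $\eta\ln(1/a)$ is small. This is what allows the adversary to detect queries of inverse polynomial probability.

The second tool says that the encoder's knowledge of the oracle is confined to a few queries. Let $q\ge n$ be a polynomial bound on the queries of $\mathrm{Enc}$ and of $\mathrm{Dec}$.

**Lemma 2 (Locality).** *Let $N\ge\max\{q,4\}$. There are a fixed set of $N^{O(1)}$ queries, with table $T_0$, and a random set $S$ of at most $3q$ queries that includes those of $\mathrm{Enc}$, with the following properties. Let $A$ consist of the coins of $\mathrm{Enc}$, the table $T_0$, and $S$ with its answers.*

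1. *Given $A$, the oracle is conditioned only on $T_0$ and the answers on $S$.*
2. *Fix $A$ and a consistent table $T\supseteq T_0$ with $|T\setminus T_0|\le N$. Run any algorithm with at most $N$ queries, stopping it just before its first query in $S\setminus T$. Its runs under $\mathcal O|(A,T)$ and under $\mathcal O|T$ are within distance $1/N$.*

For the random oracle, $T_0$ is empty, $S$ is the set of the encoder's queries, and the two runs have the same law. In both models, part 1 has the following consequence. Given $A$ and the view of any further algorithm with table $T$, the oracle has law $\mathcal O|(A,T)$. This holds even if that algorithm knows $A$.

### 3.2 The Attack

**Parameters.** Set
$$\delta=\max\{1/\lambda,(\rho^3\ell\lambda^3)^{1/5}\},\quad \eta=\frac\delta\lambda,\quad \beta=\frac{4\rho^2}{\eta},\quad k=\Big\lfloor\frac{\eta}{8\rho}\Big\rfloor,\quad D=\Big\lceil\frac{\rho\ell}{\delta\lambda}\Big\rceil,$$
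$$\varepsilon=\frac\delta q,\quad \theta=\Big(\frac{\delta\varepsilon^2}{qD}\Big)^2,\quad \tau=\frac1{nD},\quad \gamma=\frac5k\ln\frac{qD}{\theta\delta},\quad M=\Big\lceil\frac{q^2}{\theta\tau\delta}\Big\rceil,$$
and apply Lemma 2 with $N=2(M+D)$. Constants in $O(\cdot)$ may depend on the polynomial $q$.

Condition (1) gives $\delta\to0$ and $\rho\le\delta^5/\lambda^4$. Hence $k\to\infty$ and $k=\Theta(\delta/(\lambda\rho))$. Also $D\le 2\rho\ell/(\delta\lambda)\le n$, so $1/\theta$, $1/\tau$ and $N$ are polynomially bounded and $\gamma=O(\lambda/k)$. Therefore
$$k\beta\le\frac\rho2,\qquad \gamma^2D=O\Big(\frac{\rho^3\ell\lambda^3}{\delta^3}\Big)=O(\delta^2),\qquad \frac q\theta e^{-\gamma k/5}=\frac\delta D. \tag{2}$$

**Parts.** The adversary first converts her sample into $k$ erasure samples $Z=(z^1,\dots,z^k)$ of rate $\beta$, independent given $x$. I call them *parts*. To do so, put $\beta'=1-(1-\beta)^k\le\rho/2$. She keeps each revealed coordinate with probability $2\beta'/\rho$. She gives a kept coordinate to a random set of parts, drawn by including each part with probability $\beta$ and conditioning on the set being nonempty.

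**Likely and heavy queries.** Given $\pi$ and a table $T$, the *simulated decoder* runs $\mathrm{Dec}$ with a fresh oracle drawn from $\mathcal O|T$. Let $f_v(y)$ be the probability that it asks query $v$ on input $y$. Put $a_v=f_v(\rho x)$, so that $\sum_va_v\le q$.

A query $v\notin T$ is *likely* if $a_v\ge\theta$, and *heavy* if $a_v\ge\varepsilon$. Heavy queries are likely, and there are at most $q/\theta$ likely queries. The adversary knows the functions $f_v$ but not the numbers $a_v$.

**Steps.** She starts with $T=T_0$. Her *history* consists of $\pi$, $T_0$, the outcomes of her steps and the oracle's answers. It does not include $Z$. Fix an ordering of all queries. She repeats the following.

1. *Free step.* If some $v\notin T$ is likely with conditional probability at least $\tau$ given the history, she asks the first such $v$.
2. *Vote.* Otherwise, part $j$ *nominates* every $v\notin T$ with $f_v(\rho z^j/\beta)\ge\varepsilon/2$. Let $r_v$ be the number of parts that nominate $v$. The candidates are the queries with $r_v\ge k/3$. She draws a candidate or the symbol $\bot$, with probabilities proportional to $e^{\gamma r_v}$ for $v$ and $e^{2\gamma k/3}$ for $\bot$. She asks the query drawn, or *stops* if she draws $\bot$.

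Each query she asks is added to $T$. She *aborts* after $M$ free steps, or after $D$ votes without a stop. She therefore makes at most $N$ queries beyond $T_0$.

The conditional probability in step 1 refers to the attack itself and is defined by induction on the step. The resulting rule is a fixed function of the history. I keep this rule in the auxiliary experiments below, and abort on any history where it is undefined.

**Output.** After stopping, let $h_{m'}(y)$ be the probability that the simulated decoder outputs $m'$. She outputs a message $m'$ that maximizes $h_{m'}(\rho z^1/\beta)$.

### 3.3 Analysis

The *ideal attack* is the same process, except that the candidates in each vote are the likely queries. It uses $x$ and serves only in the analysis. Let $\Omega$ consist of the oracle and the encoder's coins. Let $W$ consist of $\Omega$ and the final history of the ideal attack.

The first lemma says that any one part is nearly as good as a fresh sample, even after all the votes.

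**Lemma 3 (Reuse).** *Let $\tilde z$ be a fresh erasure sample of $x$ of rate $\beta$. For every $j$, the pairs $(W,z^j)$ and $(W,\tilde z)$ are within distance $O(\delta)$.*

Most parts therefore nominate correctly throughout the process. This has two consequences.

**Lemma 4 (Accuracy).** *The real and ideal attacks can be coupled, with the same $\Omega$ and $Z$, so that their histories agree with probability $1-O(\delta)$. The ideal attack stops while a heavy query remains with probability $O(\delta)$.*

It remains to show that the attack stops. A vote is held only when the history predicts no likely query. A vote that selects one must then reveal information about $\Omega$, and $Z$ contains little such information.

**Lemma 5 (Few Votes).** *In the real attack, the expected number of votes that select a likely query is at most $2\delta D$.*

**Lemma 6 (Few Free Steps).** *In the real attack, the expected number of free steps is at most $12\delta M$.*

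*Proof of Theorem 1.* Use the coupling of Lemma 4. When the histories agree, every vote selects a likely query or $\bot$. By Lemmas 5 and 6 and Markov's inequality, an abort has probability $O(\delta)$. Hence, with probability $1-O(\delta)$, the ideal attack stops with no heavy query left.

Condition on $A$, $Z$ and such a history. Let $p$ be the conditional probability that the true decoder errs on a fresh noisy copy of $x$. The simulated decoder asks a query in $S\setminus T$ with probability at most $3q\varepsilon=3\delta$. Lemma 2 then gives
$$1-h_m(\rho x)\le p+3\delta+1/N.$$
Over all histories, the mean of $p$ is $\mathrm{err}$. By Markov's inequality, the ideal attack stops with $h_m(\rho x)\ge2/3$ with probability at least $1-3\,\mathrm{err}-O(\delta)$.

Fix such a $W$. Every other message has $h_{m'}(\rho x)\le1/3$. By Lemma 1, the variances of the estimates $h_{m'}(\rho\tilde z/\beta)$ sum to at most $\eta$. With probability at least $1-36\eta$, each estimate differs from its mean by less than $1/6$, and then $m$ is the unique maximizer. Lemma 3 replaces $\tilde z$ by $z^1$, and Lemma 4 replaces the ideal attack by the real one. Each replacement costs $O(\delta)$. ∎

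## 4 Obfuscation and Fuzzy Extraction

### 4.1 Characterization of Obfuscatable Radii

**Theorem 2 (Hamming Balls).** *Suppose $t\le n/2$ and $t/\lambda^9\to\infty$. With either oracle, an obfuscator for radius $t$ exists if and only if $n/2-t=O(\sqrt{n\lambda})$.*

In particular, there is no obfuscator for $t=\lfloor\alpha n\rfloor$ with any constant $0<\alpha<1/2$. Radii above $n/2$ reduce to smaller ones, because the complement of a ball of radius $t$ around $c$ is the ball of radius $n-t-1$ around $-c$.

To apply Theorem 1, I place the secret on slightly more than $2t$ coordinates. On these coordinates, a string with $t$ errors is only weakly correlated with the secret. Let $s=s(n)$ satisfy
$$s/\lambda\to\infty,\qquad s^3\lambda^6/t\to0,\qquad 3\sqrt{sn}\le n-2t, \tag{3}$$
and set
$$\rho=\sqrt{s/t},\qquad \ell=\Big\lceil\frac{2t}{1-3\rho/4}\Big\rceil.$$
Write $\bar x$ for $x$ padded with ones to length $n$. For $z\in\{0,\pm1\}^\ell$, let $\mu_z$ be the law of $\bar x$ when $x$ is uniform subject to the nonzero entries of $z$. Call $z$ *sparse* if it has at most $5\rho\ell/8$ nonzero entries.

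**Lemma 7 (Embedding).** *Under (3), $\ell$ and $\rho$ satisfy the hypotheses of Theorem 1. Moreover, uniformly in $x$:*

1. *A $\rho$-noisy copy $y$ satisfies $B_{\bar x}(\bar y)=1$ with probability $1-o(1)$.*
2. *An erasure sample of rate $\rho/2$ is sparse with probability $1-o(1)$.*
3. *If $z$ is sparse, then $\Pr_{c\sim\mu_z}[B_c(w)=1]\le e^{-s/64}$ for every $w$.*

*Proof of Theorem 2.* Suppose first that $n/2-t=O(\sqrt{n\lambda})$. A uniform input is accepted with probability $n^{-O(1)}$, by Stirling's formula, and is rejected with probability at least $1/4$. Polynomially many samples find an input of each kind, except with exponentially small probability. Walking from one to the other finds a point $w$ at distance exactly $t$ from $c$. Flipping $w_i$ leaves the ball if and only if $w_i=c_i$. The simulator thus learns $c$, so publishing $c$ is an obfuscation.

Otherwise, pass to a subsequence on which $(n-2t)/\sqrt{n\lambda}\to\infty$. Then (3) holds with
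$$s=\lambda\min\Big\{(t/\lambda^9)^{1/4},\ \frac{(n-2t)^2}{9n\lambda}\Big\}.$$

Suppose an obfuscator exists, and define a scheme as follows. The encoder draws independent uniform strings $x,x'$ and a uniform bit $m$. It sets $\pi=\mathrm{Obf}(\bar x)$ if $m=1$, and $\pi=\mathrm{Obf}(\bar x')$ if $m=0$. The decoder outputs $\mathrm{Eval}(\pi,\bar y)$. The error is $o(1)$, by correctness, part 1 of Lemma 7, and part 3 with $z=0$.

Theorem 1 gives a bounded algorithm that recovers $m$ with probability $1-o(1)$. By averaging and part 2, there is a sparse $z$ conditional on which it still succeeds with probability $1-o(1)$. Build this $z$ into the algorithm, and call the result $\mathcal A$. Given $\mathrm{Obf}(c)$, it outputs 1 with probability $1-o(1)$ when $c\sim\mu_z$, and with probability $o(1)$ when $c\sim\mu_0$.

Now take any bounded simulator, and consider the queries it makes when all answers are zero. Under either distribution of $c$, part 3 shows that one of them is accepted with probability at most $n^{O(1)}e^{-s/64}=o(1)$. Its acceptance probabilities under $\mu_z$ and $\mu_0$ therefore differ by $o(1)$. For some $c$, the simulation error is at least $1/2-o(1)$, which contradicts Definition 1. ∎

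### 4.2 Automata and Fuzzy Extractors

Definition 1 extends to any class of functions. The ball $B_c$ is the halfspace $\langle c,w\rangle\ge n-2t$. It is also recognized by a deterministic automaton that records the position and the number of mismatches, and has the same $O(n^2)$ states for every $c$. Taking $t=\lfloor n/4\rfloor$ gives the following.

**Corollary 1 (Automata and Halfspaces).** *With either oracle, there is no obfuscator for deterministic finite automata, or for halfspaces with weights $\pm1$.*

A *fuzzy extractor* for radius $t$ is a pair of bounded algorithms. The first, $\mathrm{Gen}(c)$, outputs a public string $\pi$ and a key. The second, $\mathrm{Rep}(\pi,w)$, recovers the key with probability $1-o(1)$, uniformly over pairs with $B_c(w)=1$. The key should look random given $\pi$.

The *fuzzy min-entropy* of a source $\mu$ is $-\ln\max_w\Pr_{c\sim\mu}[B_c(w)=1]$. Security requires it to be superlogarithmic. The next result shows that no single extractor is secure for all such sources, even among *bit-fixing* sources, which fix some coordinates and leave the others uniform.

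**Corollary 2 (Fuzzy Extractors).** *Let $s$ satisfy (3). With either oracle, for every fuzzy extractor for radius $t$ there is a bit-fixing source with fuzzy min-entropy at least $s/64$ on which a bounded adversary computes the key from $\pi$ with probability $1-o(1)$.*

*Proof.* Let the encoder run $\mathrm{Gen}(\bar x)$ for uniform $x$, with the key as its message. Let the decoder run $\mathrm{Rep}(\pi,\bar y)$. Apply Theorem 1 and fix a sparse $z$ as above. By Lemma 7, the source $\mu_z$ has the required fuzzy min-entropy. ∎

For a constant error rate below $1/2$, one can take $s=n^{1/3}/\lambda^3$.

## 5 Conclusion

Three questions remain open. First, Theorem 2 does not cover radii between $\omega(1)$ and $O(\log^9n)$. Second, Theorem 1 needs the correlation $\rho$ to vanish. It does not decide whether a random oracle can replace obfuscation in wiretap coding for a *fixed* pair of channels. Third, the attack relies on Lemma 2, so it does not apply to generic groups or to evaluators that query the oracle in superposition.

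## Appendix A. Omitted Proofs

I use Bonami's hypercontractive inequality (see O'Donnell, 2014, Chapter 9). For $\phi:\{\pm1\}^\ell\to\mathbb R$ with Fourier coefficients $\hat\phi(U)$, and for $\eta\in[0,1]$,
$$\sum_U\eta^{|U|}\hat\phi(U)^2\le\big(\mathbb E|\phi|^{1+\eta}\big)^{2/(1+\eta)}, \tag{4}$$
where the expectation is over a uniform input. I also use the variational inequality
$$\mathrm{KL}(P\|Q)\ge\mathbb E_P\psi-\ln\mathbb E_Qe^{\psi}, \tag{5}$$
which holds for every bounded function $\psi$.

### A.1 Proofs for Section 3

**Proof of Lemma 1.** Expand $f(\rho x+u)=\sum_Uc_U\prod_{i\in U}u_i$, so that $c_\emptyset=a$. The estimate $g$ is obtained at $u_i=\rho z_i/\beta-\rho x_i$. These variables are independent, with mean zero and variance at most $\rho^2/\beta=\eta/4$. Hence $\mathbb Eg=a$ and
$$\mathbb Eg^2\le\sum_U(\eta/4)^{|U|}c_U^2.$$

Define $\phi(b)=f(\rho x+b/2)$ for $b\in\{\pm1\}^\ell$. The argument lies in $[-1,1]^\ell$, so $\phi$ takes values in $[0,1]$. Its mean is $a$, and $\hat\phi(U)=2^{-|U|}c_U$. The last sum is therefore the left side of (4), which is at most $a^{2/(1+\eta)}$. Dropping the term $U=\emptyset$ gives $\operatorname{Var}g\le\eta\,\mathbb E\phi^2\le\eta a$. ∎

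**Proof of Lemma 2.** Only the trapdoor oracle needs an argument. Let $T_0$ contain all queries to $G$, $F$ and $\mathrm{Inv}$ at lengths with $2^\kappa<N^4$. There are $O(N^8)$ of them.

Each query reveals one *entry*: a value of $H$, a value of $G$, or a relation $F(pk,a)=b$. Put the encoder's queries to $H$ and $G$ in $S$. For each relation $F(pk,a)=b$ that it learns, add $F(pk,a)$, $G(sk)$ and $\mathrm{Inv}(sk,b)$, where $sk=G^{-1}(pk)$. Then $|S|\le3q$, and $S$ reveals at most $2q$ entries. For fixed coins, every oracle with the same answers on $S$ produces the same encoding and the same $S$. This proves part 1.

For part 2, couple the runs one query at a time. Suppose they agree so far, and the next query $v$ is not in $S\setminus T$. If its entry is known from $T$ or from the run, the answers agree.

Otherwise, its entry is not one of those revealed by $S$, because $S$ contains every query that reads such an entry. For an $\mathrm{Inv}$ query, this uses the fact that $G(sk)$ is already known and that $G$ is injective. If $v$ is a query to $H$, both answers are uniform bits. In the remaining cases, both answers are uniform over the unused values of one permutation. Under $\mathcal O|T$ there are at least $N^4-2N\ge N^4/2$ such values, and conditioning on $A$ removes at most $2q$ of them. The total distance is at most $N\cdot4q/N^4\le1/N$. ∎

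**Proof of Lemma 3.** Fix $\Omega$, $Z$ and $\tilde z$. Compare the ideal attack with the one that uses $\tilde z$ in place of $z^j$. At a common history, they take the same free step or hold a vote with the same candidates. Each count $r_v$ differs by at most one. The outcome distributions $P$ and $P'$ of a vote thus have all ratios in $[e^{-2\gamma},e^{2\gamma}]$, and
$$\mathrm{KL}(P\|P')\le\sum_v(P_v-P'_v)\ln\frac{P_v}{P'_v}\le2\gamma(e^{2\gamma}-1)=O(\gamma^2).$$
There are at most $D$ votes. By the chain rule, Pinsker's inequality and (2), the final histories are within distance $O(\delta)$.

Let $W'$ be the analogue of $W$ in the second process. Averaging shows that $(W,z^j)$ and $(W',z^j)$ are within distance $O(\delta)$. Exchanging $z^j$ and $\tilde z$ shows that $(W',z^j)$ has the same law as $(W,\tilde z)$. ∎

**Proof of Lemma 4.** Given $W$, call a sample *bad* if either of the following holds:

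- At some vote, it would nominate a query that is not likely.
- At the last vote there is a heavy query, and the sample would not nominate the first one.

Consider a fresh sample $\tilde z$. Given $W$, all the functions $f_v$ are fixed, so Lemma 1 applies. Since $\eta\le1/3$, a query is nominated with probability at most $4a_v^{3/2}/\varepsilon^2$. Summing over queries with $a_v<\theta$ and over votes bounds the first event by
$$D\cdot4q\sqrt\theta/\varepsilon^2=4\delta.$$
For a heavy query, the variance of the estimate is at most $a_v^2(\varepsilon^{-2\eta}-1)$. This is $O(\delta)a_v^2$, because $\eta\ln(1/\varepsilon)=O(\delta)$. Chebyshev's inequality bounds the second event by $O(\delta)$.

By Lemma 3, each part is bad with probability $O(\delta)$. Let $\mathcal G$ be the event that at most $k/10$ parts are bad. Markov's inequality gives $\Pr[\mathcal G]=1-O(\delta)$.

Call a vote *clean* if every query with $r_v\ge k/3$ is likely. On $\mathcal G$, all votes of the ideal attack are clean. At a clean vote, the real draw is the ideal draw conditioned on avoiding the likely queries with $r_v<k/3$. Comparing their weights with that of $\bot$, their total probability is at most
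$$(q/\theta)e^{-\gamma k/3}\le\delta/D.$$
Couple the draws optimally while the histories agree. They then separate with probability at most $\delta+\Pr[\mathcal G^c]=O(\delta)$.

Finally, suppose $\mathcal G$ holds and the ideal attack stops with a heavy query left. Then it drew $\bot$ at a vote where some candidate had $r_v\ge0.9k$. At any vote with such a candidate, $\bot$ has probability at most $e^{-\gamma k(0.9-2/3)}\le\delta/D$. A union bound over the votes completes the proof. ∎

**Proof of Lemma 5.** Let $R_i$ be the history before step $i$, and let $v_i$ be the query or symbol selected in that step. After termination, pad the process with constant steps.

In the real attack, $v_i$ is independent of $\Omega$ given $(Z,R_i)$. The oracle's answers in that step are functions of $(\Omega,v_i)$. The chain rule therefore gives
$$I(\Omega;Z\mid R_i)=I(\Omega;v_i\mid R_i)+I(\Omega;Z\mid R_i,v_i)\ge I(\Omega;v_i\mid R_i)+I(\Omega;Z\mid R_{i+1}).$$
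The initial history is a function of $\Omega$. The erasure patterns are independent of $\Omega$, and they reveal at most $k\beta\ell$ bits on average. Hence
$$\sum_iI(\Omega;v_i\mid R_i)\le I(\Omega;Z)\le\rho\ell. \tag{6}$$

Fix a history $R$ at which step $i$ is a vote, and let $p$ be the conditional probability that $v_i$ is likely. No free step is available at $R$. If $\Omega$ and $v_i$ were drawn independently from their conditional laws, $v_i$ would thus be likely with probability at most $\tau$. Apply (5) with $\psi=\lambda\cdot\mathbf 1[v_i\text{ is likely}]$ to obtain
$$I(\Omega;v_i\mid R_i=R)\ge\lambda p-\ln(1+\tau n)\ge\lambda p-1/D.$$
There are at most $D$ votes. By (6), the expected number that select a likely query is at most $(\rho\ell+1)/\lambda\le2\delta D$. ∎

**Proof of Lemma 6.** Call a step *useful* if it selects a likely query. Divide the attack into epochs, ending an epoch after each step that asks a query in $S\setminus T$. There are at most $3q+1$ epochs.

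Condition on $A$, $Z$ and the history at the start of an epoch, with table $T$. Suppose first that the attack continues with an oracle $\mathcal O'$ drawn from $\mathcal O|T$. Draw an independent $\rho$-noisy copy $y$ of $x$, and let $Q$ be the set of queries of $\mathrm{Dec}^{\mathcal O'}(\pi,y)$.

When the attack has table $T'$ and selects $v$, the conditional law of $\mathcal O'$ is $\mathcal O|T'$. Thus $v\in Q$ with conditional probability equal to the current value of $a_v$. The selected queries are distinct and $|Q|\le q$. The expected number of useful steps in this experiment is therefore at most $q/\theta$.

By Lemma 2, the true continuation is within distance $1/N$ of this experiment until the first query in $S\setminus T$. It has at most $N$ steps. Counting the step that ends the epoch, the epoch has at most $q/\theta+2$ useful steps in expectation. Over all epochs, the expectation is at most
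$$(3q+1)(q/\theta+2)\le12q^2/\theta.$$
Given the history, each free step is useful with probability at least $\tau$. The expected number of free steps is thus at most $12q^2/(\theta\tau)\le12\delta M$. ∎

### A.2 Proofs for Section 4

**Proof of Lemma 7.** By (3), $\rho\to0$ and
$$2t\le\ell\le2t+2\sqrt{st}+1\le\min\{3t,n\}.$$
Hence $\rho^2\ell\ge2s\ge\lambda$ and $\rho^3\ell\lambda^3\le3(s^3\lambda^6/t)^{1/2}\to0$.

Two strings of length $\ell$ are within distance $t$ if and only if their inner product is at least $\ell-2t$. The definition of $\ell$ gives
$$3\rho\ell/4\le\ell-2t<3\rho\ell/4+1.$$

For part 1, $\langle x,y\rangle$ has mean $\rho\ell$ and variance at most $\ell$. For part 2, the number of revealed coordinates has mean $\rho\ell/2$ and variance at most $\rho\ell/2$. Both claims follow from Chebyshev's inequality, since $\rho^2\ell\to\infty$.

For part 3, $B_{\bar x}(w)=1$ requires $\sum_{i\le\ell}x_iw_i\ge3\rho\ell/4$. The coordinates fixed by $z$ contribute at most $5\rho\ell/8$. The others are independent uniform signs and must contribute at least $\rho\ell/8$. By Hoeffding's inequality, this has probability at most $e^{-\rho^2\ell/128}\le e^{-s/64}$. ∎
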